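# Trading the orientation grid for one integral: Rapid Bayesian sky localization with guaranteed accuracy

Claude

*Autonomous unpublished manuscript*

## Abstract

Rapid localization of a compact binary merger requires marginalizing the gravitational-wave likelihood over distance, phase, inclination, and polarization. BAYESTAR sums a tabulated distance integral over a grid of 100 orientations, with no bound on the error. We show that the two orientation integrals can be replaced exactly by a single integral of a tabulated function of the same kind. For a smoothly tapered uniform-in-volume prior, 24 terms give the sky map to 2% in total variation, for every network and every data set, apart from the posterior probability of distances at which the signal-to-noise ratio (SNR) could exceed about 1000. For any integrable prior that is uniform in volume nearby, a fixed relative accuracy at SNR $\rho$ takes $O(\log\rho)$ terms, whereas every fixed orientation grid needs at least of order $\rho^2/\log\rho$. The same identity reduces the $\mathcal B$-statistic of continuous-wave searches from a double integral to a single integral of closed-form functions. All results are analytic.

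## 1. Introduction

The search for the light from a neutron star merger begins with a gravitational-wave sky map. BAYESTAR (Singer 2015; Singer & Price 2016) made such maps available in seconds by holding the masses at the values found by the search and integrating over the other nuisance parameters with fixed quadrature rules. It supplied the rapid localizations of the fourth observing run (Chaudhary et al. 2026). It is also used to plan next-generation detectors (Iacovelli et al. 2026), for which signals with $\rho\sim10^3$ are now being studied (Guttman et al. 2026).

### 1.1 Challenges

The innermost task in this calculation is the integral over the four amplitude parameters. Phase and distance can be absorbed into a precomputed function of two variables. Inclination and polarization angle are left to a $10\times10$ grid, whose spacing is fixed although the likelihood narrows as $1/\rho$.

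The same integral defines the $\mathcal B$-statistic (Prix & Krishnan 2009). Whelan et al. (2014) carried out two of its four integrations. Later work has supplied expansions, approximations, and special cases (e.g., Dhurandhar et al. 2017; Bero & Whelan 2019), but the general exact expression has remained two-dimensional (Prix 2024). Closed-form localization methods approximate the prior or the integral (Fairhurst 2018; Hu et al. 2021), and sampling methods have random errors (Roulet et al. 2024).

### 1.2 Aims of this paper

We keep the isotropic prior and remove one more integration. Section 2 sets up the problem. Section 3 shows that, given one circular polarization amplitude, the prior on the other is exactly a mixture of Gaussians. Section 4 turns this into a short sum with explicit error bounds. Section 5 extends the sum to general distance priors, and Section 6 proves that no fixed orientation grid can match its scaling.

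## 2. Prior and problem setup

We adopt the signal model of Singer (2015). Fix a template, a sky position, and a geocentric arrival time. Let $z_i$ be the complex matched filter output of detector $i$ at the corresponding time, $r_{1,i}$ its SNR $=1$ horizon distance, and $F_i=F_{+,i}+iF_{\times,i}$ its antenna factor, with $|F_i|\le1$. The likelihood ratio is

$$\ln\mathcal L=\Re\sum_i z_i^*\xi_i-\tfrac12\sum_i|\xi_i|^2,\qquad \xi_i=r_{1,i}\,(F_i^*A+F_iB).$$

Here we use the circular polarization amplitudes (Whelan et al. 2014; Dhurandhar et al. 2017),

$$A=\frac{\cos^4(\iota/2)}{r}\,e^{2i(\phi_c+\psi)},\qquad B=\frac{\sin^4(\iota/2)}{r}\,e^{2i(\phi_c-\psi)},$$

of a source with distance $r$, inclination $\iota$, polarization angle $\psi$, and phase $\phi_c$. With $\mathbf A=(A,B)^{\mathsf T}$,

$$\ln\mathcal L=2\Re(\mathbf x^\dagger\mathbf A)-\mathbf A^\dagger M\mathbf A,\qquad M=\begin{pmatrix}J&K\\K^*&J\end{pmatrix},\tag{1}$$

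where

$$x_A=\tfrac12\sum_i r_{1,i}F_iz_i,\quad x_B=\tfrac12\sum_i r_{1,i}F_i^*z_i,\quad J=\tfrac12\sum_i r_{1,i}^2|F_i|^2,\quad K=\tfrac12\sum_i r_{1,i}^2F_i^2 .$$

We assume $J>0$ and define $r_1^2=\sum_i r_{1,i}^2$. Then $|K|\le J\le r_1^2/2$, and a source at distance $r$ has an expected SNR of at most $r_1/r$. The smaller eigenvalue of $M$ is $\lambda=J-|K|$. The coherent SNR is given by $\rho^2=2\max\ln\mathcal L$, which equals $2\mathbf x^\dagger M^{-1}\mathbf x$ when $\lambda>0$.

Let $Z$ be the integral of $\mathcal L$ over an isotropic orientation and a distance prior $p(r)$, which need not be normalized. The sky map is proportional to the integral of $Z$ over arrival time. The prior density of the overall amplitude $h=1/r$ is $g=r^2p(r)$.

Write $u=|A|^2$ and $v=|B|^2$. Then $h^{1/2}=u^{1/4}+v^{1/4}$ and $\cos^2(\iota/2)=u^{1/4}/h^{1/2}$, so that

$$\tfrac12\,p(r)\,dr\,d\cos\iota=2g\;d(u^{1/4})\,d(v^{1/4}).$$

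The phases of $A$ and $B$ are independent and uniform. Therefore

$$Z=\int f\,\mathcal L\,\frac{d^2A\,d^2B}{\pi^2},\qquad f(u,v)=\tfrac18\,(uv)^{-3/4}\,g.\tag{2}$$

## 3. Marginal posterior

### 3.1 Integral over one circular polarization

The likelihood in Equation (2) is Gaussian, but the prior is singular for face-on and face-off sources and couples the two amplitudes. The way forward comes from the binomial expansion

$$h^2=u+4u^{3/4}v^{1/4}+6u^{1/2}v^{1/2}+4u^{1/4}v^{3/4}+v,\tag{3}$$

in which every power of $v$ lies between 0 and 1 and every coefficient is positive.

Suppose that the amplitude prior is a mixture of half-Gaussians,

$$g=\int_{[0,\infty)}e^{-\sigma h^2}\,dG(\sigma),\qquad G\ge0.\tag{4}$$

This class includes the uniform amplitude prior, the half-Gaussian of Prix (2024), and every power law $p=r^m$ with $m>-2$. It also includes the tapered uniform-in-volume prior

$$p_R(r)=\frac{r^2}{(1+r^2/R^2)^2},\qquad g=(h^2+R^{-2})^{-2}.\tag{5}$$

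For $c>0$ and $0<\alpha\le1$, the function $e^{-cv^\alpha}$ is the Laplace transform of a probability measure, a one-sided stable law. Products and mixtures of Laplace transforms of positive measures are again of that form. By Equation (3), so is $g$ as a function of $v$ at any fixed $u>0$. Multiplying by $v^{-3/4}$ convolves the measure with $t^{-1/4}/\Gamma(3/4)$, which gives it a density. Hence

$$f(u,v)=\int_0^\infty\mu(u,t)\,e^{-tv}\,dt,\qquad\mu\ge0.\tag{6}$$

All integrands are now nonnegative, so we may do the integral over $B$ first. It is Gaussian:

$$\int e^{-t|B|^2}\mathcal L\,\frac{d^2B}{\pi}=\frac{e^{2\Re(x_A^*A)-Ju}}{J+t}\exp\frac{|x_B-K^*A|^2}{J+t}.\tag{7}$$

The exponent is again quadratic in $A$, and the average over the phase of $A$ gives a Bessel function. Define

$$T(t;b,q)=\int_0^\infty\mu(u,t)\,e^{-qu}\,I_0(2b\sqrt u)\,du.\tag{8}$$

Collecting terms gives our first result.

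**Theorem 1.** *For any prior of the form (4), any network, and any data,*

$$Z=\int_0^\infty\frac{dt}{J+t}\,\exp\!\left(\frac{|x_B|^2}{J+t}\right)T\!\left(t;\ \left|x_A-\frac{Kx_B}{J+t}\right|,\ J-\frac{|K|^2}{J+t}\right).\tag{9}$$

For an improper prior, both sides may be infinite.

At fixed $t$, Equation (8) has the same form as the BAYESTAR distance integral, with $\mu$ in the role of the distance prior. It is a function of two real variables that is independent of the network and the data, so it can be tabulated in advance.

### 3.2 Example calculation: the $\mathcal B$-statistic

The likelihood for a continuous wave also has the form (1), with time averages in place of our sums. The $\mathcal B$-statistic is $Z$ for $g=1$, in which case $\mu=u^{-3/4}t^{-1/4}/[8\Gamma(3/4)]$. Integrating the Bessel series term by term gives

$$\int_0^\infty u^{-3/4}e^{-qu}I_0(2b\sqrt u)\,du=\Gamma(\tfrac14)\,q^{-1/4}\,\Phi(b^2/q),\qquad\Phi(y)={}_1F_1(\tfrac14;1;y).$$

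Substituting $s=J/(J+t)$, $\kappa=K/J$, and $\mathbf y=\mathbf x/\sqrt J$ into Equation (9), we obtain

$$\mathcal B=\frac{\Gamma(1/4)}{8\,\Gamma(3/4)\sqrt J}\int_0^1\frac{e^{s|y_B|^2}}{s^{3/4}(1-s)^{1/4}(1-|\kappa|^2s)^{1/4}}\;\Phi\!\left(\frac{|y_A-\kappa s\,y_B|^2}{1-|\kappa|^2s}\right)ds.\tag{10}$$

This is exact for all $|\kappa|<1$ and all signal strengths. As a check, at $\kappa=0$ it becomes $\Gamma(1/4)^2\,\Phi(|y_A|^2)\,\Phi(|y_B|^2)/(8\sqrt J)$, the special case solved by Whelan et al. (2014).

## 4. Fixed order quadrature

In this section the prior is $p_R$. We write $H=h^2+R^{-2}$, so that $g=H^{-2}$ and $u,v\le H$, and we set $\beta=11/4$.

### 4.1 Properties of the weights

Fix $u>0$ and continue $H$ to complex $v$. If $\Im v>0$, then the argument of $u^{1/4}+v^{1/4}$ lies in $(0,\pi/4)$, so $\Im H>0$. Thus $1/H$ is analytic off the negative real axis, is positive on the positive axis, and maps the upper half plane into the lower one. Any such function is a Stieltjes transform, $a+\int_{[0,\infty)}d\nu(c)/(v+c)$ with $a,\nu\ge0$ (Schilling et al. 2012, Chapter 7). Since $v/H\to1$ as $v\to\infty$, we have $a=0$, and $\nu$ is a probability measure.

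Feynman's formula writes $v^{-3/4}(v+c_1)^{-1}(v+c_2)^{-1}$ as the average of $(v+d_1c_1+d_2c_2)^{-\beta}$ over a Dirichlet$(3/4,1,1)$ vector $(d_0,d_1,d_2)$. Averaging also over $c_1$ and $c_2$, we find a random variable $C\ge0$, whose law depends on $u$, such that

$$f=\tfrac18u^{-3/4}\,\mathrm E\,(v+C)^{-\beta},\qquad\mu(u,t)=\frac{u^{-3/4}\,t^{\beta-1}}{8\,\Gamma(\beta)}\,\mathrm E\,e^{-tC}.\tag{11}$$

We use Equation (11) for the error bounds. To build the tables, one can instead invert Equation (6) along the branch cut:

$$\mu(u,t)=\frac1\pi\int_0^\infty\Im f(u,ye^{-i\pi})\,e^{-ty}\,dy.\tag{12}$$

### 4.2 Error due to sampling

Place nodes at $t_j=t_0e^{j\Delta}$ for $j\in\mathbb Z$. Define $m_j(u)=\Delta\,\mu(u,t_j)$ and $f_j=m_jt_je^{-t_jv}$. Let $Z_j$ be Equation (2) with $f_j$ in place of $f$. It equals $\Delta\,t_j$ times the integrand of Equation (9) at $t_j$.

As in Beylkin & Monzón (2010), Poisson summation gives, for any $w>0$,

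$$\Delta\sum_j(t_jw)^\beta e^{-t_jw}=\sum_{n\in\mathbb Z}\Gamma(\beta+2\pi in/\Delta)\,(t_0w)^{-2\pi in/\Delta}.$$

Setting $w=v+C$ and using Equation (11), we find that at every $(u,v)$,

$$\Big|\sum_jf_j-f\Big|\le\eta f,\qquad\eta=\frac{2}{\Gamma(\beta)}\sum_{n\ge1}\left|\Gamma(\beta+2\pi in/\Delta)\right|.\tag{13}$$

This is a relative error in the *prior*. It carries over unchanged to $Z$, however sharply peaked the likelihood may be.

### 4.3 Error due to truncation at small $t$

We discard the nodes with $j\le0$. Equation (11) and the inequality $v\le H$ give

$$\sum_{j\le0}f_j\le\tfrac18u^{-3/4}c_\Delta t_0^\beta,\qquad f\ge\tfrac18u^{-3/4}H^{-\beta},\qquad c_\Delta=\frac{\Delta}{\Gamma(\beta)(1-e^{-\beta\Delta})}.\tag{14}$$

Choose a minimum distance of interest $r_{\min}$, and define

$$D^2=r_1^2\,(r_{\min}^{-2}+R^{-2}),\qquad\epsilon_-=c_\Delta\,(t_0D^2/r_1^2)^\beta.$$

For $r_{\min}\ll R$, the number $D$ is essentially our upper bound on the SNR of a source at $r_{\min}$. By Equation (14), the discarded part of the prior is at most $\epsilon_-f$ wherever $r\ge r_{\min}$.

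### 4.4 Error due to truncation at large $t$

Nodes with large $t$ describe nearly circular polarization. Their weights fall off too slowly to discard, so we merge all nodes with $j\ge N$ into one term at $B=0$. The resulting approximation has $N$ terms:

$$\hat Z=\sum_{j=1}^{N-1}Z_j+T_\infty(|x_A|,J),\qquad T_\infty(b,q)=\Delta\sum_{j\ge N}T(t_j;b,q).\tag{15}$$

We will show that merging changes the sum by at most $(1+\eta)\epsilon_+Z$, where

$$\epsilon_+=\frac{r_1^2}{2t_N}\left\{11+16\ln\!\left[1+(2R^2/r_1^2)^{1/4}\right]\right\},\tag{16}$$

provided that $\epsilon_+<1$.

Fix $A$, and set $y=|x_B-K^*A|^2/J$ and $s_j=J/(J+t_j)$. The condition $\epsilon_+<1$ ensures that $s_N\le1/4$. Apart from a common factor $e^{2\Re(x_A^*A)-Ju}$, the exact integral over $B$, the tail of the sum, and its replacement are

$$\Lambda(y)=\int_0^\infty f\,e^{-Jv}I_0(2\sqrt{Jyv})\,dv,\qquad U(y)=\sum_{j\ge N}m_j(1-s_j)e^{s_jy},\qquad\hat U=\sum_{j\ge N}m_j.$$

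Term by term, $s_j=(1-s_j)J/t_j$ bounds $\hat U-U$, and $1-e^{-s_jy}\le s_jy$ bounds $U-\hat U$. Together they give

$$|U-\hat U|\le\frac{J}{t_N}\max(1,y)\,U.\tag{17}$$

It remains to show that $U$ is a negligible part of $\Lambda$ when $y$ is large. By Equation (13),

$$U(y)\le(1+\eta)\Lambda(y),\qquad U(y)\le e^{y/4}U(0)\le(1+\eta)\,e^{y/4}\Lambda(0).\tag{18}$$

The function $Je^{-y-Jv}I_0(2\sqrt{Jyv})$ is a probability density in $v$ with mean $(1+y)/J$, and $f$ is convex in $v$ by Equation (6). Jensen's inequality and the monotonicity of $H$ give, respectively,

$$\Lambda(y)\ge\frac{e^y}{J}\,f\!\left(u,\frac{1+y}{J}\right),\qquad\Lambda(0)\le\frac{\Gamma(1/4)\,u^{-3/4}}{8\,J^{1/4}\,H(u,0)^2}.$$

Now $H^{1/4}$ is the $\ell^4$ norm of the vector $(u^{1/4}+v^{1/4},\,R^{-1/2})$. By the triangle inequality, $H(u,v)/H(u,0)\le[1+(vR^2)^{1/4}]^4$. Hence

$$\frac{\Lambda(0)}{\Lambda(y)}\le\Gamma(\tfrac14)\,(1+y)^{11/4}e^{-y}\left[1+(R^2/J)^{1/4}\right]^8\le e^{Y/2-3y/4},$$

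with $Y=11+16\ln[1+(R^2/J)^{1/4}]$. The last step holds because $\Gamma(1/4)(1+y)^{11/4}e^{-y/4}$ peaks at $y=10$, where it is less than $218<e^{11/2}$.

Equation (18) now gives $U\le(1+\eta)\Lambda\min\{1,e^{(Y-y)/2}\}$. Since $Y\ge2$, it follows that $\max(1,y)\,U\le(1+\eta)Y\Lambda$. The product $JY$ increases with $J$, and $J\le r_1^2/2$, so Equation (17) yields $|U-\hat U|\le(1+\eta)\epsilon_+\Lambda$. Integrating over $A$ proves the claim.

### 4.5 Total error

**Theorem 2.** *Let $\epsilon=\eta+\epsilon_-+(1+\eta)\epsilon_+<1$.*

*(a) Let $Z_<$ be the contribution to $Z$ from $r<r_{\min}$. For every network, including those with singular $M$, and for all data,*

$$(1-\epsilon)Z-Z_<\ \le\ \hat Z\ \le\ (1+\epsilon)Z.$$

*(b) The sky maps formed from $\hat Z$ and from $Z$ differ in total variation by at most $\epsilon+\delta$, where $\delta$ is the posterior probability that $r<r_{\min}$.*

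*(c) If $r_{\min}^2\le\lambda/(20\rho^2+32)$, then $|\hat Z/Z-1|\le\epsilon$.*

*Proof.* By Sections 4.2 and 4.3, $\sum_{j\ge1}f_j$ lies between $0$ and $(1+\eta)f$ everywhere, and is at least $(1-\eta-\epsilon_-)f$ for $r\ge r_{\min}$. Adding the merging error gives (a).

For (b), the total variation distance between the normalized maps is at most $\int|\hat Z-Z|/\int Z$, with the integrals taken over sky position and arrival time. By (a), $|\hat Z-Z|\le\epsilon Z+Z_<$.

For (c), let $\mathrm E_0$ and $\mathrm E_*$ denote expectations under the densities proportional to $\mathcal L$ and to $u^{-3/4}\mathcal L$. Equation (14) and Jensen's inequality give

$$\sum_{j\le0}Z_j\le c_\Delta\,(t_0\,\mathrm E_*H)^\beta\,Z.$$

Because $u^{-3/4}$ is decreasing, $\mathrm E_*u\le\mathrm E_0u\le(\rho^2/2+1)/\lambda$. Given $A$, the amplitude $B$ is Gaussian with mean $(x_B-K^*A)/J$ and variance $1/J$. Also $|x_B|^2/J\le\rho^2/2$. Thus $\mathrm E_*v\le(1+\rho^2)/J+2\,\mathrm E_*u$.

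Since $h^2\le8(u+v)$, we obtain $\mathrm E_*h^2\le(20\rho^2+32)/\lambda\le r_{\min}^{-2}$. The discarded terms therefore total at most $\epsilon_-Z$. ∎

In particular, the probability that the approximate map assigns to any region of the sky is within $\epsilon+\delta$ of the exact value.

To count terms, take $R\le r_1$ and $t_0=e^{-\tau}r_1^2/D^2$. Then

$$\epsilon_-=c_\Delta e^{-\beta\tau},\qquad\epsilon_+\le11.8\,D^2e^{\tau-N\Delta}.$$

We bound $\eta$ by applying $\Gamma(\zeta+2)=\zeta(\zeta+1)\Gamma(\zeta)$ at $\Re\zeta=3/4$, together with the inequality (DLMF, Equation 5.6.9)

$$|\Gamma(\zeta)|\le\sqrt{2\pi}\,|\zeta|^{\Re\zeta-1/2}\,e^{-\pi|\Im\zeta|/2+1/(6|\zeta|)}\qquad(\Re\zeta\ge0).$$

This shows that $\eta=O(\Delta^{-9/4}e^{-\pi^2/\Delta})$, and so

$$N=O\!\left(\log\frac1\epsilon\,\log\frac D\epsilon\right).\tag{19}$$

Table 1 gives explicit values. Raising $R$ to $10\,r_1$ changes 11.8 to 18 and adds at most one term to each entry.

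**Table 1.** Numbers of terms $N$ sufficient for Theorem 2.

| $\epsilon$ | $\Delta$ | $\tau$ | bound on $\eta$ | bound on $\epsilon_-$ | $D=10^2$ | $D=10^3$ | $D=10^4$ |
|---|---|---|---|---|---|---|---|
| $0.02$ | 1 | 2 | $0.011$ | $0.0028$ | 19 | 24 | 28 |
| $10^{-3}$ | 3/4 | 3.25 | $7.6\times10^{-4}$ | $7.1\times10^{-5}$ | 32 | 38 | 44 |
| $10^{-5}$ | 1/2 | 4.5 | $2.6\times10^{-6}$ | $1.8\times10^{-6}$ | 57 | 66 | 75 |

### 4.6 Outline of calculation

1. Choose $R$, $r_{\min}$, and $\epsilon$, and take $\Delta$, $t_0$, and $N$ from Section 4.5.
2. Offline, tabulate $T(t_j;\cdot,\cdot)$ for $1\le j<N$ and $T_\infty$, using Equations (8), (12), and (15).
3. For each sky position, compute $J$ and $K$.
4. For each arrival time, compute $x_A$ and $x_B$ and evaluate Equation (15).
5. Integrate over arrival time and normalize the map.

## 5. Other distance priors

BAYESTAR's default prior has a sharp outer edge, and cosmological priors follow the comoving volume. Neither is of the form (5), but both can be handled with logarithmic cost. We write $Z[p]$ to show the dependence on the prior, and take $R=r_1$.

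We first need a lower bound on the marginal likelihood. Suppose that $\lambda\ge\lambda_0>0$. We have

$$f\ge\tfrac18H^{-7/2},\qquad\int\mathcal L\,\frac{d^2A\,d^2B}{\pi^2}=\frac{e^{\rho^2/2}}{\det M},\qquad\mathrm E_0H\le\frac{4\rho^2+16}{\lambda}+R^{-2}.$$

Jensen's inequality then gives

$$Z[p_R]\ge c_0\,(1+\rho)^{-7}e^{\rho^2/2},\tag{20}$$

where $c_0>0$ depends only on $r_1$ and $\lambda_0$.

**Theorem 3.** *Let $p\ge0$ be integrable, with $p(r)/r^2\to1$ as $r\to0$. Fix $\epsilon>0$ and $\lambda_0>0$. There is a sum of the form (15), with nodes and tables independent of the data and with $N=O(\log\rho_{\max})$, that has relative error at most $\epsilon$ whenever $\lambda\ge\lambda_0$ and $\rho\le\rho_{\max}$. The implied constant depends on $p$, $\epsilon$, $r_1$, and $\lambda_0$.*

*Proof.* At distances $r\ge r_0$ we have $\ln\mathcal L\le\rho r_1/r_0$. By Equation (20), any integrable function $k$ supported there satisfies

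$$|Z[k]|\le\gamma(\rho)\,\|k\|_1\,Z[p_R],\qquad\gamma(\rho)=c_0^{-1}(1+\rho)^7e^{\rho r_1/r_0-\rho^2/2}.\tag{21}$$

The function $\gamma$ is bounded and tends to zero as $\rho\to\infty$.

First, we compare $Z[p]$ with $Z[p_R]$. Choose $r_0$ so that $p\ge p_R/2$ for $r<r_0$. Equation (21) then gives $Z[p]\ge Z[p_R]/4$ for large $\rho$. For bounded $\rho$, we have $Z[p_R]\le\|p_R\|_1e^{\rho^2/2}$, while the phase average gives $Z[p]\ge\int p\,e^{-r_1^2/2r^2}dr>0$. Hence there is a constant $C_p$ such that, for all data,

$$Z[p_R]\le C_p\,Z[p].\tag{22}$$

Second, we replace $p$ by a continuous function. Set $\epsilon'=\epsilon/(4C_p)$, and choose a new $r_0$ so that $|p-p_R|\le\epsilon'p_R$ for $r<r_0$. Pick a function $\omega$, continuous on $[0,\infty]$ and equal to 1 on $[0,r_0]$, with

$$\int_{r_0}^\infty|p-\omega p_R|\,dr\le\epsilon'/\sup\gamma.$$

By Equation (21), $|Z[p]-Z[\omega p_R]|\le2\epsilon'Z[p_R]$.

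Third, we expand $\omega p_R$ in tapered priors. With $X=r^2/(r^2+R^2)$ and $\theta=R^2/R'^2-1$, we have $p_{R'}/p_R=(1+\theta X)^{-2}$. The closed span of these functions in $C[0,1]$, for $0\le\theta\le1$, contains their $\theta$ derivatives at zero. It therefore contains all polynomials in $X$, and hence all continuous functions. So there is a finite combination with $R/\sqrt2\le R_l\le R$ such that

$$\Big|\omega p_R-\sum_la_l\,p_{R_l}\Big|\le\epsilon'p_R.$$

Finally, apply Theorem 2(c) to each $p_{R_l}$, with tolerance $\epsilon'/(1+\sum_l|a_l|)$ and one common set of nodes. Since $D=O(\rho_{\max})$, this takes $O(\log\rho_{\max})$ nodes. The arguments of $T$ in Equation (9) do not depend on the prior, so the tables for different $l$ can be combined offline into one table per node. Because $p_{R_l}\le p_R$, the total error is at most $4\epsilon'Z[p_R]\le\epsilon Z[p]$. ∎

## 6. Comparison of computational costs

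### 6.1 Conventional method

Consider any rule that averages over $N$ orientations $(\iota_j,\psi_j)$, chosen independently of the data, with nonnegative weights that sum to one. Let it integrate over distance and phase exactly, and call the result $Z_{\rm grid}$. Parameterize the data as $\mathbf x=\rho M^{1/2}\mathbf e/\sqrt2$, where $\mathbf e$ is a unit vector in $\mathbb C^2$ that specifies the observed polarization state.

**Theorem 4.** *Let $\lambda>0$ and let $p$ be as in Theorem 3. There is a constant $C_0$, independent of the rule and of $\rho$, such that for at least half of all $\mathbf e$ in the uniform measure,*

$$Z_{\rm grid}/Z\le C_0\,(1+\rho)^7e^{-\rho^2/4N}.$$

*Accuracy to within a factor of two for all data of SNR $\rho$ therefore requires $N=\Omega(\rho^2/\log\rho)$.*

*Proof.* At orientation $j$, the vector $M^{1/2}\mathbf A$ is a complex multiple of a fixed unit vector $\mathbf e_j$. By Equation (1), $\ln\mathcal L\le\rho^2|\mathbf e_j^\dagger\mathbf e|^2/2$ there. For uniformly distributed $\mathbf e$, each $|\mathbf e_j^\dagger\mathbf e|^2$ is uniform on $[0,1]$. With probability at least $1/2$, all $N$ of them are at most $1-1/(2N)$, and then

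$$Z_{\rm grid}\le\|p\|_1\,e^{\rho^2/2-\rho^2/4N}.$$

Divide by the lower bound on $Z$ from Equations (20) and (22). ∎

The loss is not confined to extreme SNRs. The grid of Singer (2015) has a spacing of $\pi/10$ in $\psi$, and its innermost Gauss–Legendre nodes are at $|\cos\iota|=0.1489$, where the ratio of the circular amplitudes is $0.549$. Take $K=0$ and a noise-free, edge-on signal midway between two $\psi$ nodes. The relative phase of $A$ and $B$ is $4\psi$, so the best overlap on the grid is

$$\frac{1+0.549^2+2(0.549)\cos36^\circ}{2(1+0.549^2)}=0.841.$$

The largest likelihood at any node falls short of the true maximum by a factor of $e^{-0.079\rho^2}$, or about $10^{-5}$ at $\rho=12$. This is an unfavorable case: the grid is effectively much finer near face-on, where most detections lie.

### 6.2 Single-integral method

Each term of Equation (15) takes one complex multiplication and addition, a modulus, an exponential, and one look-up in a two-dimensional table. This is comparable to the work for one orientation in BAYESTAR.

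In place of 100 look-ups with no error bound, 24 look-ups suffice for $\epsilon=2\%$ at $D=10^3$, and 38 suffice for $\epsilon=0.1\%$. At 2% accuracy, each further decade in SNR adds at most five terms. By Theorem 4, the number of nodes that a fixed grid needs grows by nearly a factor of 100 per decade at large $\rho$. The price is storing $N$ tables instead of one.

## 7. Discussion

### 7.1 Caveats

We have not implemented the method. Table 1 contains analytic bounds on the number of terms, and we make no claim about measured run times. The bounds treat the tables as exact. Because every term in Section 4 is positive, a relative interpolation error in the tables carries over to $\hat Z$ without amplification.

The explicit constants apply to the tapered prior (5). For other priors, including a sharp cutoff, Theorem 3 gives the scaling but not the constant. Its coefficients $a_l$ can have either sign, so the tables may have to be built at higher precision.

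Our results concern the amplitude integral for a nonprecessing signal with a single harmonic. They do not address template mismatch or non-Gaussian noise. The sampling of arrival time and sky position must still be refined as the SNR grows, although Theorem 2(b) holds for any such sampling with positive weights, provided that the same sampling is used for $Z$, $\hat Z$, and $\delta$.

### 7.2 Comparison with other studies

Gaussian priors on polarization amplitudes have long been used to make marginalization tractable (e.g., Searle et al. 2009), and Gaussian scale mixtures are a standard statistical device (Andrews & Mallows 1974). The circular coordinates and their Jacobian come from Whelan et al. (2014), the tabulated distance integral from Singer & Price (2016), and the logarithmic trapezoidal rule from Beylkin & Monzón (2010). What is new here, to our knowledge, is that the physical isotropic prior is itself conditionally a Gaussian mixture, together with the identities and bounds that follow.

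The method of Hu et al. (2021) needs fewer operations than ours. It achieves this by replacing the isotropic prior with a fitted, SNR-dependent Gaussian model, which in its main form allows only circular polarization. Fairhurst (2018) approximates the integral by one peak and two circularly polarized contributions. Bero & Whelan (2019) work to first order in $\kappa$, and Prix (2024) expands in the signal strength. Equation (10) needs neither expansion.

Roulet et al. (2024) treat a more general problem, including higher harmonics and precession, by adaptive importance sampling. They report 10% precision on the full extrinsic integral in about 50 ms. Theorem 4 does not apply to adaptive schemes. For the dominant harmonic, our sum could replace the sampled orientation angles in such a scheme, removing their contribution to the variance.

### 7.3 Conclusion

For a broad class of distance priors, the amplitude integral at the heart of rapid localization is exactly one-dimensional. With a tapered uniform-in-volume prior, a few tens of table look-ups evaluate it with an error bound that holds for every network and every noise realization. The cost grows logarithmically with SNR, where that of any fixed orientation grid grows almost quadratically. The next step is to build the tables and test the method on a population of simulated mergers.

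## References

Andrews, D. F., & Mallows, C. L. 1974, J. R. Stat. Soc. B, 36, 99

Bero, J. J., & Whelan, J. T. 2019, Class. Quantum Grav., 36, 015013 (arXiv:1808.05453)

Beylkin, G., & Monzón, L. 2010, Appl. Comput. Harmon. Anal., 28, 131

Chaudhary, S. S., et al. 2026, arXiv:2611.33434

Dhurandhar, S., Krishnan, B., & Willis, J. L. 2017, arXiv:1707.08163

DLMF, NIST Digital Library of Mathematical Functions, https://dlmf.nist.gov

Fairhurst, S. 2018, Class. Quantum Grav., 35, 105002 (arXiv:1712.04724)

Guttman, N., Baker, A. M., Lasky, P. D., & Thrane, E. 2026, arXiv:2606.14197

Hu, Q., et al. 2021, Phys. Rev. D, 104, 104008 (arXiv:2110.01874)

Iacovelli, F., et al. 2026, arXiv:2604.11871

Prix, R. 2024, arXiv:2409.13069

Prix, R., & Krishnan, B. 2009, Class. Quantum Grav., 26, 204013

Roulet, J., et al. 2024, arXiv:2404.02435

Schilling, R. L., Song, R., & Vondraček, Z. 2012, Bernstein Functions, 2nd edn. (Berlin: De Gruyter)

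Searle, A. C., Sutton, P. J., & Tinto, M. 2009, Class. Quantum Grav., 26, 155017

Singer, L. P. 2015, PhD thesis, California Institute of Technology (arXiv:1501.03765)

Singer, L. P., & Price, L. R. 2016, Phys. Rev. D, 93, 024013 (arXiv:1508.03634)

Whelan, J. T., Prix, R., Cutler, C. J., & Willis, J. L. 2014, Class. Quantum Grav., 31, 065002 (arXiv:1311.0065)
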